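\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Plurigenera and volume for 3-folds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math classification:} 14J30, 14E05, 14C20}

\begin{abstract}
We prove that a threefold of general type of volume $v\geq 36$ has $P_m\geq[(m-1)^3v/36]$ for every $m\geq2$. We also prove that $P_2\geq v/4-50v^{2/3}$, with a similar bound for every higher plurigenus, and we show by examples that $1/4$ cannot be replaced by a number greater than $1/2$.
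\end{abstract}

\maketitle

\section{Introduction}

The volume of a smooth complex projective threefold $X$ of general type governs the plurigenera $P_m=h^0(X,mK_X)$ when $m$ is large. How much it says about a fixed plurigenus is less clear. It gives no lower bound for $P_1$, which vanishes on threefolds of arbitrarily large volume. For $m\geq2$ one has the Riemann--Roch formula, but it contains the term $-(2m-1)\chi(\OO_X)$, and $\chi(\OO_X)$ can be positive and of the same order as the volume.

Todorov \cite{Tod}, building on the work of Hacon--McKernan \cite{HM} and Takayama \cite{Tak}, proved that $P_2\neq0$ when the volume is large. Di Biagio \cite[Theorem 1.1]{DB} improved his estimate: $P_2\geq1$ if $\vol(X)>879^3$, and $P_{n+1}\geq n$ if $n\geq2$ and $\vol(X)>(432(n+1)-3)^3$. For the companion problem, the birationality of $|5K_X|$, M.~Chen \cite{Chen} later showed that $\vol(X)>12^3$ is enough. A lower bound proportional to the volume is due to J.A.~Chen and Hacon \cite{CH}, who obtained $P_m\geq\frac5{89168}m^3\vol(X)$ for $m\geq112$ and asked how far the range of $m$ can be extended.

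In this work we give explicit bounds which are proportional to the volume and start from $m=2$.

\begin{theorem} (see Theorem \ref{uniform}).
Let $X$ be a smooth projective threefold of general type with $\vol(X)\geq36$. Then
$$P_m\geq\left[\frac{(m-1)^3\vol(X)}{36}\right]\qquad\text{for every }m\geq2.$$
In particular $P_{n+1}\geq n^3$ for every $n\geq1$.
\end{theorem}

Thus all the volume bounds of \cite[Theorem 1.1]{DB} can be replaced by the single number $36$, and the conclusion becomes stronger. For large volume the coefficient can be improved further.

\begin{theorem} (see Theorem \ref{large}).
Let $X$ be a smooth projective threefold of general type with $\vol(X)=\alpha^3$. Then
$$P_m\geq\frac{(2m-1)(m-1)^2}{12}\,\alpha^2(\alpha-200)\qquad\text{for every }m\geq2.$$
In particular $P_2\geq\frac14\vol(X)-50\vol(X)^{2/3}$.
\end{theorem}

For instance, $\vol(X)>879^3$ gives $P_2>10^8$. As $m$ grows, the coefficient of $\alpha^3$ is asymptotic to $m^3/6$, which is best possible. For $m=2$ it is within a factor $2$ of the best one: in Remark \ref{example} we construct threefolds of arbitrarily large volume with $P_2=\frac12\vol(X)-3$. We have not been able to decide whether $P_2\geq\frac12\vol(X)-3$ always holds, and we do not claim that $36$ or $1/4$ is optimal.

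Instead of cutting log canonical centres down to points, we lift sections at all the interior lattice points of an Okounkov body. The case of a pencil of regular surfaces needs separate care, and there we use that $\chi(\OO_X)$ is small. To reach the coefficient $1/4$ when $X$ has no suitable fibration we bound $\chi(\OO_X)$ by studying $2$-forms. The idea of taking determinants of $2$-forms and applying the Campana--P\u aun theorem comes from M.~Chen and Z.~Jiang \cite{CJ}; what we add is the use of closedness at a very general point. Other borrowed ideas are credited where they appear.

\section{Preliminaries}

\subsection{Notation}

We work over $\C$, and varieties are smooth and projective unless otherwise stated. A \emph{divisor} has integral coefficients, and $|L|_\Q$ is the set of effective $\Q$-divisors $\Q$-linearly equivalent to $L$. We write $[\,\cdot\,]$ and $\{\cdot\}$ for round-down and fractional part. The standard basis of $\Z^k$ is $e_1,\ldots,e_k$, we set $\one=\sum e_i$ and $|a|=\sum a_i$, and $\geq$ between vectors is meant componentwise. A \emph{fibre space} is a surjective morphism with connected fibres. Recall that on a variety of general type all subvarieties through a very general point are of general type. Our reference for volumes, multiplier ideals and vanishing theorems is \cite{Laz}.

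Let $\mu$ be a log resolution of an effective $\Q$-divisor $D$. A section of $K_X+L$ lies in $\J(D)$ if and only if its pull-back, as a $\mu^*L$-valued top form, has order greater than $\mult_G(\mu^*D)-1$ along every prime divisor $G$. Since these inequalities are strict, they persist when $D$ is replaced by $(1-\epsilon)D+\epsilon D'$, with $D'$ effective and $0<\epsilon\ll1$.

Suppose that $\dim X=n$ and $h^0(K_X+L)\leq j$. Let $\mu:X'\to X$ be the blow-up of $j$ general points, with exceptional divisors $E_i$, and let $L'=\mu^*L-n\sum E_i$. Counting conditions gives
\begin{equation}\label{points}
h^0(K_{X'}+L')=0,\qquad\vol(L')\geq\vol(L)-jn^n.
\end{equation}

\subsection{The Riemann--Roch formula}

Let $X$ be a threefold of general type, $\chi=\chi(\OO_X)$ and $\psi(t)=\frac12\{t\}(1-\{t\})$. Reid's formula \cite[\S10]{Reid} states that, for $m\geq2$,
\begin{equation}\label{RR}
P_m=(2m-1)\left(\frac{m(m-1)}{12}\vol(X)-\chi\right)+l(m),
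\end{equation}
where $l(m)=\sum_i\sum_{j=0}^{m-1}r_i\psi(jb_i/r_i)$ and $\{(b_i,r_i)\}$ is the basket of a minimal model. If $l(2)=0$ the minimal model is Gorenstein, and then $\chi\leq0$ by \cite{Miy}. Note also that $\chi\leq1+h^0(\Omega^2_X)$.

The function $\psi$ is a concave increasing function of the distance to $\Z$, so it is even and subadditive. Hence $\psi(t)\leq\psi(jt)+\psi((j+1)t)$, and
\begin{equation}\label{lm}
l(m)\geq[m/2]\,l(2)\geq\frac{2m-1}{7}\,l(2).
\end{equation}

\subsection{Multiplicities at very general points}

Let $L$ be a big divisor on a threefold $X$ and let $x$ be very general. Let $B_x(t)$ be the intersection of the supports of the $D\in|L|_\Q$ with $\mult_xD\geq t$. The \emph{successive minima} of $L$ are
$$\lambda_i=\sup\{t\mid B_x(t)\text{ has codimension}\geq i\text{ at }x\},\qquad i=1,2,3.$$
In particular $\lambda_1$ is the supremum of $\mult_xD$ over $|L|_\Q$. By Ambro--Ito \cite{AI} these numbers do not depend on $x$, and
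\begin{equation}\label{minima}
\lambda_1\lambda_2\lambda_3\leq\vol(L)\leq\lambda_1^3.
\end{equation}

Fix a rational $t>0$. For $p$ divisible, the spaces $H^0(pL\otimes\mathfrak m_u^{pt})$ form a vector bundle as $u$ varies in a dense open set. Their base loci over the generic point of $X$ stabilize. So there is a closed set $\mathcal B(t)\subseteq X\times X$, all of whose components dominate the first factor, with fibre $B_x(t)$ over a very general $x$. A component which passes through $(x,x)$ contains the diagonal.

The following is the differentiation lemma of \cite{EKL} and \cite{Nak}.

\begin{lemma}\label{diff}
Let $Z\ni x$ be a component of $B_x(t)$. Then $\mult_ZD\geq\mult_xD-t$ for every $D\in|L|_\Q$.
\end{lemma}

\begin{proof}
We may assume $t':=\mult_xD>t$. For $p$ divisible, extend an equation of $pD$ to a family $s_u\in H^0(pL\otimes\mathfrak m_u^{pt'})$, with $u$ near $x$. Its derivatives in $u$ of order at most $p(t'-t)$ lie in $H^0(pL\otimes\mathfrak m_u^{pt})$, hence vanish on $\mathcal B(t)$. A component $\mathcal Z\supseteq\{x\}\times Z$ of $\mathcal B(t)$ contains the diagonal, so it dominates the second factor. Therefore the $u$-directions span its normal space at a general point, and $s$ has multiplicity at least $p(t'-t)$ along $\mathcal Z$. Now restrict to $u=x$.
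\end{proof}

A gap between two minima produces a fibration. This principle goes back to \cite{Nak} and \cite{HK}.

\begin{lemma}\label{gap}
Suppose that $\lambda_k>2\lambda_{k+1}$, with $k=1$ or $2$. After a birational modification there is a fibre space $f:X\to Y$ with $\dim Y=k$ whose fibre $F$ through $x$ satisfies $\mult_FD\geq\mult_xD-\lambda_k/2$ for every $D\in|L|_\Q$.
\end{lemma}

\begin{proof}
Take a rational $t$ with $\lambda_{k+1}<t<\lambda_k/2$. Both $B_x(t)$ and $B_x(2t)$ have codimension $k$ at $x$. Choose a component of $\mathcal B(t)$ which contains the diagonal and whose general fibres $Z_y$ have codimension $k$. The components of its geometric generic fibre are Galois conjugate and the diagonal is a rational point, so every component of a general $Z_y$ passes through $y$.

Let $Z$ be a component of $Z_x$. A very general $y\in Z$ is very general in $X$, and Lemma \ref{diff} gives $Z_y\subseteq B_y(t)\subseteq B_x(2t)$. As $y$ moves in $Z$, each component of $Z_y$ sweeps out an irreducible subvariety of $B_x(2t)$ containing $Z$. By dimension this subvariety is $Z$. Hence $Z_y=Z$ for general $y\in Z$. So the general $Z_y$ is irreducible, and these varieties are the fibres of the rational map $y\mapsto Z_y$ to the Chow variety. The inequality is Lemma \ref{diff}.
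\end{proof}

Let $z_1,z_2,z_3$ be \'etale coordinates on an open set $U\subseteq X$, and let $\prec$ be a total order on $\Z^3$, compatible with addition, with $0\prec e_j$. Give weight $a$ to the function $(z-z(x))^a$ and weight $a-e_i$ to the vector field $(z-z(x))^a\partial_i$. The \emph{initial part} of a function or field is the part of lowest weight in its Taylor series at $x$. The next lemma is of a classical kind (compare \cite{FL}).

\begin{lemma}\label{initial}
Let $W$ be a finite-dimensional space of regular functions, or of regular vector fields, on $U$. For very general $x$, the span of the initial parts of $W$ is stable under each $\partial_j$, acting on coefficients. In the case of functions, the $\dim W$ initial exponents therefore form a \emph{lower set}: if $a$ occurs and $0\leq a'\leq a$, then $a'$ occurs.
\end{lemma}

\begin{proof}
For each $a$, the elements of $W$ with no terms of weight $\prec a$ at $u$ form a vector bundle for $u$ near $x$. So an element with initial part $s_a$ of weight $a$ at $x$ extends to a family $\sum_{c\succeq a}s_c(u;z-z(u))$ in $W$, with $s_c$ of weight $c$. The derivative of this family with respect to $z_j(u)$ at $u=x$ lies in $W$. It equals $-\partial_js_a$ plus terms of weight $\succ a-e_j$.
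\end{proof}

\subsection{Okounkov bodies and adjoint systems}

Let $L$ be a big divisor on an $n$-fold $X$. Let $X=Y_0\supset\dots\supset Y_k=F$ be smooth irreducible subvarieties, with $Y_i$ of codimension $i$, and let $d=n-k>0$. For an effective $\Q$-divisor $D=D_0$ set
$$\nu_i(D)=\mult_{Y_i}D_{i-1},\qquad D_i=(D_{i-1}-\nu_i(D)Y_i)|_{Y_i},\qquad\nu=(\nu_1,\ldots,\nu_k).$$
For a section $s$ the same procedure gives $\nu(s)$ and a \emph{leading term} on $F$.

Completing the flag inside $F$ gives $d$ more coordinates. The closure of the set of the resulting vectors, for $D\in|L|_\Q$, is the Okounkov body $\Delta=\Delta(L)\subset\R^n_{\geq0}$. It is convex, of Euclidean volume $|\Delta|=\vol(L)/n!$ (see \cite{LM}, \cite{KK}). Let $\Delta'$ be its projection to $\R^k$ and $\Delta_b$ its slice over $b\in\Delta'$. Taking convex combinations of divisors, we see that every rational interior point of $\Delta$ or $\Delta'$ comes from a member of $|L|_\Q$.

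For $b\in\Z^k$ in the interior of $\Delta'$, set $L_0=L$ and $L_i=(L_{i-1}-b_iY_i)|_{Y_i}$. The sections of $K_X+L$ with $\nu=b-\one$ have leading terms in $H^0(K_F+L_k)$. Let $n_b$ be the dimension of the space of these leading terms. Clearly
\begin{equation}\label{sum}
h^0(K_X+L)\geq\sum_bn_b.
\end{equation}
We estimate $n_b$ by iterating the usual lifting of adjoint sections from a divisor.

\begin{proposition}\label{lift}
Let $b$ be as above and let $D\in|L|_\Q$ have $\nu(D)=b$. Then $n_b\geq h^0(F,\OO_F(K_F+L_k)\otimes\J(D_k))$.
\end{proposition}

\begin{proof}
Let $u_k$ be a non-zero element of the space on the right. Write $L\sim_\Q A+\Gamma$ with $A$ ample and $\Gamma$ effective. Since $b$ is interior, for small $\delta>0$ there is $D'\in|L|_\Q$ with $\nu(\delta\Gamma+(1-\delta)D')=b$. Moving $D$ slightly towards this divisor, we arrange that $L-D$ is ample, while still $\nu(D)=b$ and $u_k\in\J(D_k)$.

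We argue by descending induction on $i$. Suppose that $D$ is effective, $L-D$ is ample, $\nu_j(D)=b_j$ for $j\leq i$, and $u_i$ is a non-zero section of $K_{Y_i}+L_i$ lying in $\J(D_i)$. Choose $D'\in|L|_\Q$ with $\nu_j(D')=b_j$ for $j<i$ and $\nu_i(D')<b_i$. Let $\mu:W\to Y_{i-1}$ be a log resolution of $D_{i-1}+D'_{i-1}$, let $S$ be the strict transform of $Y_i$, and put $\Lambda=\mu^*L_{i-1}-[\mu^*D_{i-1}]$. Kawamata--Viehweg vanishing gives $H^1(K_W+\Lambda)=0$. As $b_i$ is an integer, $\Lambda|_S=\mu^*L_i-[\mu^*D_i]$. So $u_i$ is a section of $K_S+\Lambda|_S$, and it lifts to $K_W+S+\Lambda$.

Since $b_i\geq1$, the divisor $[\mu^*D_{i-1}]-S$ is effective. The lift is therefore a section $u_{i-1}$ of $K_{Y_{i-1}}+L_{i-1}$, of order $b_i-1$ along $Y_i$ and with leading term $u_i$. It satisfies the strict inequalities defining $\J(D_{i-1})$ along every prime divisor of $W$ except $S$, where equality holds. After replacing $D$ by $(1-\epsilon)D+\epsilon D'$ all of them are strict, and the induction continues. The section $u_0$ has $\nu(u_0)=b-\one$ and leading term $u_k$.
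\end{proof}

\begin{corollary}\label{slice}
For every $\eta>0$ there are a birational morphism $\mu:F'\to F$ and a divisor $L'\leq\mu^*L_k$ with $n_b\geq h^0(K_{F'}+L')$ and $L'\sim_\Q M+\Theta$. Here $M$ is nef and big, $M^d\geq d!\,|\Delta_b|-\eta$, and $\Theta$ has simple normal crossing support and $[\Theta]=0$. In particular, if $F$ is a curve of genus $g$, then $n_b\geq|\Delta_b|+g-1$.
\end{corollary}

\begin{proof}
The relative interior of $\Delta_b$ lies in the interior of $\Delta$. Choose a rational polytope in it, of volume close to $|\Delta_b|$. For a suitable $p\geq2$ its vertices come from sections of $pL$ with $\nu=pb$. Their leading terms span a linear system on $F$. On a log resolution $F'$ let $pM$ and $p\Phi$ be its moving and fixed parts. The Okounkov body of $M$, for the same valuation of $\C(F)$, contains a translate of the polytope, and this bounds $M^d$. Now apply Proposition \ref{lift}, taking for $pD$ the divisor of a general linear combination of the chosen sections. We obtain the statement with $L'=\mu^*L_k-[\Phi]$ and $\Theta=\{\Phi\}$.
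\end{proof}

\begin{lemma}\label{cube}
If $\Delta'\supseteq[0,\rho]^k$ in some basis of $\Z^k$, with $\rho>1$, then the sum of the $|\Delta_b|$ over the interior lattice points of $\Delta'$ is at least $(1-1/\rho)^n|\Delta|$.
\end{lemma}

\begin{proof}
For $y$ in the interior of $\Delta'$, round up the coordinates of $(1-1/\rho)y$. The result is $b=(1-1/\rho)y+y'/\rho$ with $y'\in[0,\rho]^k$. So $b$ is interior and $\Delta_b$ contains a translate of $(1-1/\rho)\Delta_y$. The points $y$ giving the same $b$ have measure at most $(1-1/\rho)^{-k}$. Integrate over $y$.
\end{proof}

\subsection{Some non-vanishing results}

A log canonical centre which is a curve of positive genus need not be cut down. The proof combines tie breaking with the Fourier--Mukai argument of \cite{CH2}.

\begin{lemma}\label{centre}
Let $X$ be of general type and of dimension $n=2$ or $3$, let $L$ be a big divisor and $x$ a very general point. Let $D\in|L|_\Q$ have $\mult_xD>n$. If $n=3$, assume that the components of $D$ through $x$ have coefficients less than $1$. Then $h^0(K_X+L)>0$.
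\end{lemma}

\begin{proof}
Write $L\sim_\Q A+\Gamma$ with $A$ ample and $\Gamma$ effective, not passing through $x$. Take a log resolution $\mu:X'\to X$ of $D+\Gamma$ dominating the blow-up of $x$. Let $G_i$ be the exceptional divisors and the strict transforms of the components, and write $K_{X'/X}=\sum k_iG_i$. Choose small general rational numbers $\delta_i>0$ such that $A'=\mu^*A-\sum\delta_iG_i$ is ample, and set
$$\sum a_i(t)G_i=t\mu^*D+(1-t)\Big(\mu^*\Gamma+\sum\delta_iG_i\Big).$$
Let $c$ be the least $t>0$ such that $a_i(t)=k_i+1$ for some $i$ with $x\in\mu(G_i)$. Then $c<1$, and by the generality of the $\delta_i$ only one index occurs, say $0$. Put $G=G_0$. By our hypothesis on $D$, the image $\mu(G)$ is a point or a curve.

Let $R=\sum_{i\neq0}(k_i-[a_i(c)])G_i$. It is effective over a neighbourhood of $x$, and its positive part is exceptional. Moreover
$$\Lambda:=\mu^*(K_X+L)+R\sim_\Q K_{X'}+G+\sum\{a_i(c)\}G_i+(1-c)A'.$$
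Hence $H^0(\Lambda)$ injects into $H^0(K_X+L)$ and, by vanishing, surjects onto $H^0(\Lambda|_G)$. If $\mu(G)=\{x\}$, then $\Lambda|_G\sim R|_G$ is effective and we are done.

Otherwise $G$ maps onto the normalization $Z$ of $\mu(G)$, a curve of genus at least $2$. The direct image $\mathcal E$ of $\OO_G(\Lambda)$ on $Z$ is non-zero. Vanishing on $G$ and the Leray spectral sequence give $H^1(\mathcal E\otimes\xi)=0$ for all $\xi\in\mathrm{Pic}^0(Z)$. If $h^0(\mathcal E)=0$, then $\chi(\mathcal E)=0$ and no $\mathcal E\otimes\xi$ has any cohomology. So $\mathcal E$, viewed on the Jacobian, has zero Fourier--Mukai transform. This is impossible because that transform is an equivalence \cite{Muk}.
\end{proof}

The second part of the next lemma uses Pardini's covering trick \cite{Par}.

\begin{lemma}\label{surface}
Let $L$ be a divisor on a surface $S$ of general type.
\begin{enumerate}
\item We have $\vol(L)\leq4(h^0(K_S+L)+1)$.
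\item Suppose that $q(S)>0$ and $L\sim_\Q M+\Theta$, with $M$ nef and big, $\Theta$ of simple normal crossing support and $[\Theta]=0$. If $r\geq1$ and $|rK_S-L|\neq\emptyset$, then
$$h^0(K_S+L)\geq\Big(1+\frac1{2r}\Big)\frac{M^2}2.$$
Since such an $r$ always exists, $h^0(K_S+L)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{points}) we may assume $h^0(K_S+L)=0$. If $\vol(L)>4$, some $D\in|L|_\Q$ has multiplicity greater than $2$ at a very general point, against Lemma \ref{centre}.

(2) Let $a$ be the Albanese map of $S$ and $A$ a very ample divisor on the Albanese variety. Fix $\epsilon>0$ with $L-\epsilon a^*A$ big. Pulling back multiplication by $j$ gives a connected \'etale cover $\pi:S_j\to S$ and a map $a_j$ with $ja_j=a\circ\pi$. Let $C$ be a component of the pull-back by $a_j$ of a general member of $|A|$. It is a smooth nef curve, say of genus $g$. It is not in the stable base locus of $\pi^*L$, and $\pi^*L-\epsilon j^2C$ is big. So for $\pi^*L$ and the flag $S_j\supset C$ we have $\Delta'\supseteq[0,\epsilon j^2]$. Also
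$$|\Delta_b|\leq\pi^*L\cdot C\leq rK_{S_j}\cdot C\leq r(2g-2).$$
By (\ref{sum}), Corollary \ref{slice} and Lemma \ref{cube}, for large $j$,
$$h^0(K_{S_j}+\pi^*L)\geq\Big(1+\frac1{2r}\Big)\Big(1-\frac1{\epsilon j^2}\Big)^2\frac{M^2}2\deg\pi.$$
By vanishing, the left side and $h^0(K_S+L)$ are Euler characteristics, so the first is $\deg\pi$ times the second. Let $j\to\infty$.
\end{proof}

\begin{lemma}\label{pencil}
Let $X$ be a threefold of general type which is a fibre space over a curve, with general fibre $F$. Let $r\geq1$ be an integer and $\tau$ the largest number such that $rK_X-\tau F$ is pseudoeffective.
\begin{enumerate}
\item There is a concave non-increasing function $\gamma\geq0$ on $[-r,\tau]$ with
$$\gamma(-r)^2=r^2\vol(F),\qquad r^3\vol(X)=3\int_0^\tau\gamma^2.$$
\item There are integers $n_b\geq0$, for $b\in\Z$ with $0<b<\tau$, such that $\sum n_b\leq P_{r+1}$ and $\gamma(b)^2\leq4(n_b+1)$.
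\item If $q(F)=0$, then $\vol(F)\geq2\chi(\OO_X)-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the flag $X\supset F$, and let $\gamma(t)^2$ be twice the area of the slice of $\Delta(rK_X+rF)$ over $t+r$. By the Brunn--Minkowski inequality $\gamma$ is concave. For $t\geq0$ these are the slices of $\Delta(rK_X)$, which gives the integral formula. All slices are contained in $\Delta(rK_F)$. The one with $t=-r$ equals $\Delta(rK_F)$, because $H^0(p(K_X+F))\to H^0(pK_F)$ is surjective for $p\geq2$ by \cite[Theorem A]{Kaw}. This proves (1). Part (2) follows from (\ref{sum}), Corollary \ref{slice} and Lemma \ref{surface}(1).

A holomorphic $2$-form on $X$ is closed, so its classes on the smooth fibres are locally constant. If it restricts to zero on one smooth fibre, it therefore does so on all. It then defines a $1$-form on each smooth fibre, and if $q(F)=0$ it must vanish identically. Hence $\chi(\OO_X)\leq1+p_g(F)$, and (3) follows from Noether's inequality $\vol(F)\geq2p_g(F)-4$.
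\end{proof}

\section{Non-vanishing and size of the plurigenera}

\begin{theorem}\label{uniform}
Let $X$ be a smooth projective threefold of general type with $\vol(X)\geq36$. Then $P_m\geq[(m-1)^3\vol(X)/36]$ for every $m\geq2$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{DB}, including the versions with hypotheses on the genus of the curves in $X$. For $m=2$ the assumption on the volume can of course be dropped.
\end{remark}

We first describe the divisors of large volume whose adjoint system is empty.

\begin{proposition}\label{empty}
Let $L$ be a divisor on a threefold $X$ of general type, with $\vol(L)\geq36$ and $h^0(K_X+L)=0$. Then some birational modification $\mu:X'\to X$ is a fibre space over a curve whose general fibre $F$ has $q(F)=0$ and is such that
$$\mu^*L-\frac{\vol(L)-10}{12}\,F$$
is pseudoeffective.
\end{proposition}

\begin{proof}
Let $x$ be very general and let $\lambda$ be the first successive minimum of $L$. By (\ref{minima}), $\lambda>3$. For a prime divisor $S\ni x$ and $0\leq t<\lambda$ put
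$$\sigma_S(t)=\inf\{\mult_SD\mid D\in|L|_\Q,\ \mult_xD\geq t\}.$$
This function is convex and non-decreasing, and $0\leq\sigma_S(t)\leq t$.

We claim that $\sigma_S(3)\geq1$ for some $S$. Take $D_0\in|L|_\Q$ with $\mult_xD_0>3$, and let $S_1,\ldots,S_e$ be its components through $x$. If the claim fails, there are $D_i\in|L|_\Q$ with $\mult_xD_i\geq3$ and $\mult_{S_i}D_i<1$. Moving $D_i$ slightly towards $D_0$, we may assume $\mult_xD_i>3$. For $p\geq2$ divisible, let $pD$ be a general member of the linear system spanned by $pD_0,\ldots,pD_e$. Then $D$ satisfies the hypotheses of Lemma \ref{centre}, a contradiction.

Fix such an $S$, write $\sigma=\sigma_S$, and let $t_0<3$ be the largest zero of $\sigma$. For $t_0<t<3$ the surface $S$ is a component of $B_x(t)$, so Lemma \ref{diff} gives $\sigma(3)\geq3-t_0$. By convexity $\sigma$ has slope at least $1$ beyond $3$. Hence
\begin{equation}\label{sigma}
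\sigma(t)\geq t-2\qquad\text{for }3\leq t<\lambda,
\end{equation}
and $L-(\lambda-2)S$ is pseudoeffective.

Next we bound $\lambda$ from below. Let $\phi(t)=t-\sigma(t)$ for $t<\lambda$, and $\phi(t)=0$ otherwise. If a section of $pL$ has order $j<p\lambda$ at $x$, its leading form is divisible by the $\lceil p\sigma(j/p)\rceil$-th power of the leading form of an equation of $S$. Counting such forms gives
$$\vol(L)\leq3\int_0^\infty\phi^2.$$
For $0\leq u\leq1$ we have $\phi(3-u)\leq3-u$ and $\phi(3+u)\leq2$. We also have $\phi(3-u)+\phi(3+u)\leq4$: this follows from concavity if $3+u<\lambda$, and is clear otherwise. Therefore $\phi(3-u)^2+\phi(3+u)^2\leq8+2(1-u)^2$. Splitting the integral at $2$ and $4$, and using (\ref{sigma}) on the last piece, we find
$$\vol(L)\leq8+26+12\max\{\lambda-4,0\}.$$
As $\vol(L)\geq36$, this gives $\lambda-2\geq(\vol(L)-10)/12>2$.

Let $T$ be a smooth surface of general type in a modification of $X$, not contained in the stable base locus of $\mu^*L$, with $\mu^*L-(\lambda-2)T$ pseudoeffective. For the flag given by $T$, the point $1$ is interior to $\Delta'$. Since $n_1=0$, Corollary \ref{slice} and Lemma \ref{surface}(2) force $q(T)=0$. In particular a resolution of $S$ is regular.

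If $q(X)>0$, the Albanese map of $X$ therefore contracts $S$. As $x$ is very general, its Stein factorization is a fibre space over a curve with $S$ as a smooth fibre, and we are done. If $q(X)=0$, only countably many prime divisors have $h^0=1$, so $S$ belongs to a linear pencil. The general member is prime because $S$ is. Resolving the base locus gives a fibre space whose general fibre $F$ satisfies $|\mu^*S-F|\neq\emptyset$. The previous paragraph, with $T=F$, shows that $q(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $v=\vol(X)$, $r=m-1$ and $N=[r^3v/36]\geq r^3$. Suppose that $P_m\leq N-1$. Applying (\ref{points}) to $rK_X$, with $j=N-1$, we obtain a divisor of volume at least $9N+27$ with empty adjoint system. By Proposition \ref{empty} we may assume that $X$ is a fibre space over a curve with $q(F)=0$ and that, in the notation of Lemma \ref{pencil},
\begin{equation}\label{tau}
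\tau\geq(9N+17)/12.
\end{equation}

Assume first that $r=1$. By (\ref{RR}), $3\chi\geq17N+1+l(2)$. In particular $\chi>0$, so $l(2)>0$ and $3\chi>17N+1$. Since $\chi$ is an integer, $\chi\geq4N+3$. Lemma \ref{pencil} now gives
$$\gamma(-1)\geq\sqrt{8N},\qquad\gamma(1)\leq2\sqrt N.$$
By concavity there is $s$ such that $\gamma(t)\leq\sqrt N\,(2-s(t-1))$ on $[-1,\tau]$. Taking $t=-1$ gives $s\geq\sqrt2-1$. Taking $t=2$, which is allowed by (\ref{tau}), gives $s\leq2$. The function $(2+s)^3/s$ is convex for $s>0$, so
$$v=3\int_0^\tau\gamma^2\leq N\frac{(2+s)^3}{s}\leq N\max\{17+12\sqrt2,\ 32\}<36N.$$
This is a contradiction.

Assume now that $r\geq2$. Then $N\geq8$ and $\tau>7$. Since $P_m<r^3v/36$, formula (\ref{RR}) gives $\chi\geq v(r^2/12-r^2/72)\geq10$. Hence $\vol(F)\geq9$ and $\gamma(-r)\geq3r\geq r+3$.

Let $1,\ldots,\beta$ be the integers $b\in(0,\tau)$ with $\gamma(b)>2$, where possibly $\beta=0$. Each of them has $n_b\geq1$, so $n_1\leq N-\beta$. By concavity $\gamma(0)\leq\frac76\gamma(1)$. Extending $\gamma$ by zero beyond $\tau$, we get
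$$3\int_0^1\gamma^2\leq17(N-\beta+1),\qquad3\int_1^{\beta+1}\gamma^2\leq12\sum_{b=1}^\beta(n_b+1)\leq12(N-1+\beta).$$
If $\tau>\beta+1$, then $\gamma(\beta+1)\leq2$. Comparing with $\gamma(-r)$, we see that on $[\beta+1,\tau]$ the slope of $\gamma$ is at most $-\frac{r+1}{r+1+\beta}\leq-\frac3{3+\beta}$. So in any case $3\int_{\beta+1}^\infty\gamma^2\leq8+\frac83\beta$. Adding the three estimates gives $r^3v\leq29N+13<36N$, again a contradiction.
\end{proof}

\section{Plurigenera for 3-folds of large volume}

\begin{theorem}\label{large}
Let $X$ be a smooth projective threefold of general type with $\vol(X)=\alpha^3$. Then $P_m\geq\frac1{12}(2m-1)(m-1)^2\alpha^2(\alpha-200)$ for every $m\geq2$.
\end{theorem}

In this section $\lambda_1,\lambda_2,\lambda_3$ are the successive minima of $K_X$, which are birational invariants. We may assume that the map from $X$ to its canonical model $X_c$ is a morphism. Let $H$ be the pull-back of $K_{X_c}$. It is nef, $H^3=\alpha^3$, and $|K_X|_\Q$ is the sum of $|H|_\Q$ and a fixed effective $\Q$-divisor.

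We will use two results on cotangent sheaves. On a smooth variety with pseudoeffective canonical class, every torsion-free quotient of $\Omega^1$ has pseudoeffective determinant \cite[Theorem 1.2]{CP}. The tangent sheaf of $X_c$ is slope semistable with respect to $K_{X_c}$ \cite[Theorem A]{Gue}.

\begin{proposition}\label{forms}
For every threefold of general type,
$$\chi(\OO_X)\leq\max\Big\{\frac{P_2}4,\ \frac4{81}\alpha^3\Big\}+\frac92(\lambda_1+2)^2.$$
\end{proposition}

\begin{proof}
Fix \'etale coordinates on an open set, and translate them so that they vanish at a very general point $x$. Order $\Z^3$ by comparing $(|a|,a_1,a_2)$ lexicographically. Contraction with $dz_1\wedge dz_2\wedge dz_3$ identifies $H^0(\Omega^2_X)$ with a space of vector fields. Let $U_a\subseteq\C^3$ consist of $0$ and of the vectors $u$ such that $z^a\sum u_iz_i\partial_i$ is the initial part of one of these fields. Then $h^0(\Omega_X^2)=\sum\dim U_a$. Holomorphic forms are closed, so the fields and their initial parts have zero divergence. Together with Lemma \ref{initial} this gives
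\begin{equation}\label{U}
U_a\subseteq(a+\one)^\perp,\qquad\dim U_{a-e_j}\geq\dim U_a\quad\text{if }a_j\geq1.
\end{equation}

Suppose that $U_a\neq0$. A corresponding form vanishes to order $|a|+1$ at $x$. On the blow-up $\mu$ of $x$ it vanishes to order at least $|a|+2$ along the exceptional divisor $E$, so it gives a non-zero map $\Omega^1\to\OO(\mu^*K_X-|a|E)$. By \cite{CP} the divisor $\mu^*K_X-|a|E$ is pseudoeffective. Thus $|a|\leq\lambda_1$.

Let $\Sigma=\{b\geq\one\mid U_b\neq0\}$; we bound the contribution of the other weights. At most $\frac32(\lambda_1+2)(\lambda_1+3)$ of them have a coordinate equal to $-1$, and for these $\dim U_a\leq1$. At most $\frac32(\lambda_1+1)(\lambda_1+2)$ are non-negative with a zero coordinate, and for these $\dim U_a\leq2$. Hence
\begin{equation}\label{chi}
\chi(\OO_X)\leq1+h^0(\Omega^2_X)\leq\sum_{b\in\Sigma}\dim U_b+\frac92(\lambda_1+2)^2.
\end{equation}

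Let $b\in\Sigma$ and $j\neq l$. The spaces $U_b$, $U_{b-e_j}$, $U_{b-e_l}$ are non-zero, and by (\ref{U}) they are orthogonal to three linearly independent vectors. So they are not all equal to the same line, and we obtain:
\begin{itemize}
\item[$(*)$] there are $b'\in\{b-e_j,b-e_l\}$ and linearly independent $u\in U_b$, $u'\in U_{b'}$.
\end{itemize}
Let $\mathcal F\subseteq\Omega^2_X$ be the subsheaf generated by global sections. We distinguish two cases.

Suppose that $\mathcal F$ has rank $3$. Then $\mathcal F=\Omega^2_X$ near $x$, so each $\partial_i$ is an initial part. Given $b\in\Sigma$, take $u,u'$ as in $(*)$ and choose $i$ with $\det(u,u',e_i)\neq0$. The determinant of the three corresponding forms is a section of $\det\Omega_X^2=\OO_X(2K_X)$ with initial exponent $b+b'-e_i+\one\geq2b-\one$. By Lemma \ref{initial}, the eight points of $2b-\one-\{0,1\}^3$ are initial exponents of bicanonical sections. Different $b$ give disjoint sets of points. So $P_2\geq8\,\#\Sigma$, and the sum in (\ref{chi}) is at most $P_2/4$.

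Suppose that $\mathcal F$ has rank at most $2$. We may assume $\Sigma\neq\emptyset$, and then the rank is $2$ by $(*)$. For $b\in\Sigma$ we have $\dim U_b=1$. Indeed, otherwise $U_b$ and $U_{b-e_1}$ would be distinct planes by (\ref{U}), and three forms would have non-zero determinant.

Let $L=\det\mathcal F$. Near $x$ it is generated by a bivector field which does not vanish at $x$. The lowest weight of this field is $-e_j-e_l$ for some $j\neq l$. Apply $(*)$ with these indices. The exterior product of the two fields is a section of $L$ with initial exponent $b+b'+e_j+e_l\geq2b$. By Lemma \ref{initial} the Okounkov body of $L$ contains the cubes $2b-[0,2]^3$, $b\in\Sigma$, whose interiors are disjoint. Therefore $\vol(L)\geq48\,\#\Sigma$.

On the smooth locus of $X_c$ we have $\Omega^2=T\otimes K$. So the sheaf of reflexive $2$-forms is semistable by \cite{Gue}, of slope $\frac23\alpha^3$. Hence $L\cdot H^2\leq\frac43\alpha^3$. The Khovanskii--Teissier inequality, applied to Fujita approximations of $L$, gives
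$$\vol(L)\leq\frac{(L\cdot H^2)^3}{(H^3)^2}\leq\frac{64}{27}\alpha^3.$$
Thus the sum in (\ref{chi}) equals $\#\Sigma\leq\frac4{81}\alpha^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume $\alpha>200$. Put $r=m-1$. First we observe that the theorem holds whenever
\begin{equation}\label{enough}
\chi-\frac{l(2)}7\leq\frac{\alpha^3}{14}+18(\alpha+1)^2.
\end{equation}
Indeed, (\ref{RR}), (\ref{lm}) and (\ref{enough}) give
\begin{align*}
\frac{P_m}{2m-1}-\frac{r^2\alpha^2(\alpha-200)}{12}
&\geq\frac{r\alpha^3}{12}-\frac{\alpha^3}{14}+\frac{50}3r^2\alpha^2-18(\alpha+1)^2\\
&\geq\alpha^2\Big(\frac{200}{84}+\frac{50}3-18\cdot(1.005)^2\Big)>0.
\end{align*}
We distinguish three cases.

\emph{Case 1: $\lambda_1\leq2\alpha$.} By Proposition \ref{forms}, either $\chi\leq\frac4{81}\alpha^3+18(\alpha+1)^2$ or $4\chi-P_2\leq72(\alpha+1)^2$. The first inequality implies (\ref{enough}) at once. So does the second, because (\ref{RR}) with $m=2$ reads
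$$\chi-\frac{l(2)}7=\frac{\alpha^3}{14}+\frac{4\chi-P_2}7.$$

\emph{Case 2: $\lambda_1>2\alpha$ and $\lambda_1>2\lambda_2$.} By Lemma \ref{gap} we may assume that $X$ is a fibre space over a curve and that $K_X-\alpha F$ is pseudoeffective.

If $q(F)=0$, apply Lemma \ref{pencil} to $K_X$ itself. Concavity gives $\gamma(t)\geq\frac{\alpha-t}{\alpha+1}\sqrt{\vol(F)}$ on $[0,\alpha]$, and integrating we find $\vol(F)\leq(\alpha+1)^2$. So $\chi\leq\frac12(\alpha+1)^2+3$, and (\ref{enough}) holds.

If $q(F)>0$, consider $L=rK_X$ and the flag $X\supset F$. Then $\Delta'\supseteq[0,\alpha]$ and $L_1\sim rK_F$ for every $b$. Corollary \ref{slice} and Lemma \ref{surface}(2) give $n_b\geq(1+\frac1{2r})|\Delta_b|$. By (\ref{sum}) and Lemma \ref{cube},
$$P_m\geq\Big(1+\frac1{2r}\Big)\Big(1-\frac1\alpha\Big)^3\frac{r^3\alpha^3}6\geq\frac{(2m-1)r^2}{12}\alpha^2(\alpha-3).$$

\emph{Case 3: $2\alpha<\lambda_1\leq2\lambda_2$.} Here $\lambda_2>\alpha$, so (\ref{minima}) gives $\lambda_3<\alpha/2<\lambda_2/2$. By Lemma \ref{gap} we may assume that $X$ is a fibre space over a surface. Let $C$ be the fibre through a very general point $x$, and $g$ its genus.

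Choose $D_1,D_2\in|H|_\Q$ with no common component through $x$ and with $\mult_xD_i\geq\lambda_i-\epsilon$. By Lemma \ref{gap}, $\mult_CD_i\geq\lambda_i/2-\epsilon$. Let $D_1'$ be the part of $D_1$ through $x$. Then $D_1'\cdot D_2$ is an effective cycle of $H$-degree at most $\alpha^3$. Letting $\epsilon\to0$ we get
\begin{equation}\label{bezout}
\lambda_1\lambda_2\,(H\cdot C)\leq4\alpha^3.
\end{equation}

Take \'etale coordinates with $z_1,z_2$ coming from the base, and order exponents by comparing $(a_1+a_2,a_1,a_3)$ lexicographically. This triple is the valuation of the flag $C\times\mathbb P^1\supset C\times\{pt\}\supset\{pt\}$ on the blow-up of $C$. We use this flag for the pull-backs of multiples of $K_X$, and write the bodies in the coordinates $a$, which amounts to a unimodular change of basis.

For $K_X$, let $w_i$ be the maximum of $a_i$ on $\Delta'$, $i=1,2$. Then $w_i\leq\lambda_1$. The slices have length at most $H\cdot C$, so $\alpha^3/6\leq w_1w_2(H\cdot C)$. With (\ref{bezout}) this gives $w_1w_2\geq\lambda_1\lambda_2/24$, hence $w_i>\alpha/24$. By Lemma \ref{initial}, $\Delta'$ contains $0$, $w_1e_1$ and $w_2e_2$. So it contains $[0,\alpha/48]^2$, and the same is true for $L=rK_X$.

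For this $L$ we have $L_2\sim rK_C$, so $|\Delta_b|\leq r(2g-2)$. Corollary \ref{slice} gives $n_b\geq(1+\frac1{2r})|\Delta_b|$. By (\ref{sum}) and Lemma \ref{cube},
$$P_m\geq\Big(1+\frac1{2r}\Big)\Big(1-\frac{48}\alpha\Big)^3\frac{r^3\alpha^3}6\geq\frac{(2m-1)r^2}{12}\alpha^2(\alpha-144).$$
This completes the proof.
\end{proof}

\begin{remark}\label{example}
For every $N\geq1$ there is a threefold of general type with
$$\vol(X)=120N-48,\qquad P_2=60N-27=\tfrac12\vol(X)-3.$$
Let $\zeta$ be a primitive sixth root of unity. Let $C$ be the genus $2$ curve $y^2=x^6+1$, with the automorphism $\sigma(x,y)=(\zeta x,y)$. Let $C'$ be the curve $w^6=f(t)$, where $f$ has degree $6N$ and simple roots, with $\sigma'(t,w)=(t,\zeta w)$. Then $\deg K_{C'}=30N-12$. Let $X$ be a resolution of the quotient of $C\times C\times C'$ by the group generated by $(\sigma,\sigma^{-1},\sigma')$.

Only finitely many points have non-trivial stabilizer. They give singularities of types $\frac16(1,-1,1)$ and $\frac13(\pm1,\pm1,1)$, which are canonical by the Reid--Tai criterion \cite{Reid}. So $\vol(X)=4(30N-12)$, and $P_2$ is the dimension of the space of invariant bicanonical forms on the product.

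A basis of $H^0(2K_C)$ is $x^idx^2/y^2$, with $i=0,1,2$. A basis of $H^0(2K_{C'})$ is $t^edt^2/w^j$, with $5\leq j\leq10$ and $0\leq e\leq jN-4$. The product with indices $i,i',j$ is invariant exactly when $j\equiv i-i'\pmod6$. For $j=5,\ldots,10$ there are respectively $2,3,2,1,0,1$ such pairs $(i,i')$. Summing $jN-3$ with these multiplicities gives $60N-27$.
\end{remark}

\begin{remark}
By Theorem \ref{large} and Remark \ref{example},
$$\frac14\leq\liminf_{\vol(X)\to\infty}\frac{P_2(X)}{\vol(X)}\leq\frac12.$$
The inequality $P_2\geq\frac12\vol(X)-3$ follows from (\ref{RR}) when $\chi(\OO_X)\leq1$. If it held in general, it would determine this limit and give $P_2>0$ for $\vol(X)>6$. We leave this question open.
\end{remark}

\end{document}
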